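\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheoremstyle{stat}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{~:}{.5em}{\thmnumber{#2.}\ \thmname{#1}\thmnote{ {\normalfont[#3]}}}
\newtheoremstyle{comm}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{~:}{.5em}{\thmnumber{#2.}\ \thmname{#1}}
\theoremstyle{stat}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{comm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\npar}[1]{\medskip\par\noindent\refstepcounter{thm}{\bf\thethm.\ #1}\ }
\newcommand{\pf}{\par\noindent{\bf Proof~:}\ }
\newcommand{\epf}{\hfill$\square$\medskip\par}
\newcommand{\un}{{\bf 1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbf{E}}
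\newcommand{\M}{\mathsf{M}^c_k}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\centerline{\Large\bf Finite generation and irrationality}
\vspace{.2cm}
\centerline{\Large\bf in the cohomology of cohomological Mackey functors}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize\noindent{\bf Abstract~:} Let $G$ be a finite $p$-group, and $\E(G)$ be the algebra of self extensions of the simple cohomological Mackey functor $S_\un^G$ in characteristic $p$. For $G$ elementary abelian, Bouc and Bouc--Stancu proved that $\E(G)$ is finitely generated and has a rational Poincar\'e series. Both properties are shown here to fail in general. Apart from the 2-groups of rank 2, the algebra $\E(G)$ is finitely generated exactly when all elements of order $p$ of $G$ are central. For an explicit group of order $2^{18}$, its Poincar\'e series is transcendental. For a group of order 16, the full Yoneda algebra of the cohomological Mackey algebra is not finitely generated. The tools are a theorem of descent to elementary abelian subgroups, valid for all $p$-groups, and a K\"unneth formula, valid for all 2-groups.\medskip\par
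\noindent{\bf AMS Subject Classification~:} 16E30, 18G15, 20J05, 20J06, 55N91.\par
\noindent{\bf Keywords~:} Cohomological Mackey functor, Yoneda algebra, finite generation, Poincar\'e series.\par}

\section{Introduction}
The cohomology algebra of a finite group is finitely generated and has a rational Poincar\'e series, by the theorem of Evens and Venkov (\cite{evens}). The aim of this paper is to decide whether these two properties persist for cohomological Mackey functors.

Let $k$ be a field of characteristic $p>0$, let $G$ be a finite $p$-group, and let $\M(G)$ be the category of cohomological Mackey functors for $G$ over $k$. Its simple objects $S_Q^G$ are indexed by the conjugacy classes of subgroups $Q$ of $G$. Set
$$\E(G)=\Ext^*_{\M(G)}(S_\un^G,S_\un^G),\qquad P_G(t)=\sum_{n\geq0}\dim_k\E^n(G)\,t^n.$$
The {\em rank} of $G$ is the largest rank of an elementary abelian subgroup, and $G$ is {\em $p$-central} if all its elements of order $p$ are central. There are three main results~:

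\begin{thm}\label{A}
Let $G$ be a finite $p$-group. If $p=2$, assume that the rank of $G$ is not 2. Then the algebra $\E(G)$ is finitely generated if and only if $G$ is $p$-central.

For every $p$-central group $G$, of any rank, $\E(G)$ is finitely generated and $P_G(t)$ is rational.
\end{thm}

\begin{thm}\label{B}
Let $p=2$. There is a group $G$ of order $2^{18}$ such that $P_G(t)$ extends to a meromorphic function on the open unit disc, having the unit circle as a natural boundary. In particular $P_G(t)$ is transcendental over $\mathbb{Q}(t)$.
\end{thm}

\begin{thm}\label{C}
Let $p=2$, and let $D$ be the central product of a cyclic group of order 4 and a dihedral group of order 8. Then
$$P_D(t)=\frac1{1-t^2}+\frac{t^3}{(1-t)^2(1-t^2)},$$
and the Yoneda algebra $\bigoplus_{Q,R}\Ext^*_{\M(D)}(S_Q^D,S_R^D)$ is not finitely generated.
\end{thm}

\npar{} Bouc (\cite{bouc}, Section 15) expressed all extension groups between simple functors for $G$ in terms of the algebras $\E(H)$, for subquotients $H$ of $G$. So these algebras govern the cohomology of $\M(G)$. He computed $P_G(t)$ for cyclic groups, and found a presentation of $\E(G)$ for elementary abelian 2-groups. Bouc and Stancu (\cite{bs}) did the same for elementary abelian groups of odd order. These presentations are the input of the present work. Irrational Poincar\'e series have been known for local rings since Anick's example (\cite{anick}), and Theorem~\ref{B} shows that they occur for endomorphism algebras of permutation modules. By contrast, the twisted cohomology rings attached to {\em bounded} complexes of permutation modules are finitely generated, as G\'omez and Miller have recently shown (\cite{gm}).

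The exception in Theorem~\ref{A} is necessary~: among the 2-groups of rank 2 which are not 2-central, both behaviours occur (Remark~\ref{D8}). These groups are not classified here. The analogues of Theorems~\ref{B} and~\ref{C} for odd $p$ are also left open.

\npar{} Part I deals with finite generation, for all primes. After the recollections of Section~\ref{s2}, the assignment $G\mapsto\E(G)$ is extended in Section~\ref{s3} to an equivariant cohomology theory, which turns out to depend only on fixed points of elementary abelian subgroups. Section~\ref{s4} treats $p$-central groups, and Section~\ref{s5} completes the proof of Theorem~\ref{A}.

Part II deals with Poincar\'e series, for $p=2$. Section~\ref{s6} computes $\E$ for any direct product, and Section~\ref{s7} relates $\E$ to Rees algebras. This is applied to the group $D$ in Section~\ref{s8}, where Theorem~\ref{C} is proved. An irrational series is exhibited in Section~\ref{s9}, and Theorem~\ref{B} is deduced in Section~\ref{s10}.

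\vspace{1cm}
\centerline{\Large\bf I - Finite generation}

\section{The simple functor $S_\un^G$}\label{s2}
All groups are finite $p$-groups. The simple functors are defined over $\F_p$, and scalar extension affects neither dimensions nor finite generation. So $k=\F_p$ from now on. The Poincar\'e series of a graded vector space $M$ is denoted by $P(M)$, and cohomology has coefficients in $k$ unless stated otherwise.

\npar{The classes $\gamma_X$.} By Yoshida's theorem (\cite{yoshida}), the objects of $\M(G)$ are the contravariant $k$-linear functors on finitely generated permutation $kG$-modules, with $M(H)=M(k[G/H])$. The functor $S_Q=S_Q^G$ has value $k$ at the conjugates of $Q$, and vanishes at the other subgroups. The functor $S=S_\un^G$ is given by $S(V)=\Tr_\un^G(V^*)$.

Let $X$ be a central subgroup of order $p$. Consider the two functors with value $k$ at $\un$ and $X$, and zero elsewhere, for which $(r_\un^X,t_\un^X)$ is $(1,0)$ and $(0,1)$ respectively. They define classes $D_X\in\Ext^1(S_X,S)$ and $D_X^*\in\Ext^1(S,S_X)$. Following \cite{bouc}, set $\gamma_X=D_X\circ D_X^*\in\E^2(G)$, and $\gamma_x=\gamma_{\gen x}$. The restriction of $\gamma_X$ to a subgroup $H$ is $\gamma_X$ if $X\leq H$, and is zero otherwise.

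A {\em word} is a finite sequence $w=(x_1,\dots,x_n)$ of pairwise commuting elements of order $p$. Its length is $|w|=n$. It defines $\gamma_w=\gamma_{x_1}\cdots\gamma_{x_n}\in\E^{2n}(H)$, for any group $H$ containing the $x_i$ in its centre.

\npar{Pull-back.}\label{pull} For $N\trianglelefteq G$, composition with $V\mapsto\Tr_\un^NV$ is an exact functor $\M(G/N)\to\M(G)$ sending $S$ to $S$. This is the inflation functor of Bouc and Stancu (\cite{bs}, Section 2). Combining it with restriction gives an exact functor $f^*:\M(H)\to\M(G)$ for any homomorphism $f:G\to H$. Explicitly, $(f^*M)(K)=M(f(K))$ if $f$ is injective on $K$, and $(f^*M)(K)=0$ otherwise, the structure maps being those of $M$. Thus $\E$ is a contravariant functor on $p$-groups. If $G$ and $H$ are abelian, then $f^*S_X$ is the direct sum of the $S_Y$, for the subgroups $Y$ of order $p$ with $f(Y)=X$. The components of $f^*D_X$ and $f^*D_X^*$ are the $D_Y$ and the $D_Y^*$, so
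$$f^*\gamma_X=\sum_{|Y|=p,\ f(Y)=X}\gamma_Y.$$

\begin{thm}[Bouc \cite{bouc}, Theorems 1.2, 1.3, 10.9; Bouc--Stancu \cite{bs}, Section 1]\label{known}
Let $E$ be elementary abelian of rank $m$. For $\varphi\in E^*=\Hom(E,k)$, set $\sigma_\varphi=\sum_{X\not\leq\Ker\varphi}\gamma_X$. Denote by $(*)$ the relations $[\gamma_X,\sum_{Y<Q}\gamma_Y]=0$, for $X<Q\leq E$ with $|Q|=p^2$, where $X$ and $Y$ have order $p$.
\begin{enumerate}
\item If $p=2$, then $\E(E)$ is presented by the generators $\gamma_X$, the relations $(*)$, and the relations $\sigma_\varphi=0$. Moreover $P_E(t)=\prod_{i=0}^{m-1}(1-(2^i-1)t^2)^{-1}$.
\item Let $p=2$, let $E'$ have index 2 in $E$, and let $Y$ be the span of the $\gamma_x$, for $x\notin E'$. The only linear relation between these $\gamma_x$ is the vanishing of their sum, and multiplication and restriction give an exact sequence
$$0\to\E(E)\otimes Y\to\E(E)\to\E(E')\to0.$$
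\item If $p$ is odd, then $\E(E)$ is presented by the $\gamma_X$ and by elements $\tau_\varphi$ of degree 1, linear in $\varphi\in E^*$ and natural in $E$. The relations are $(*)$, the relations $[\tau_\varphi,\gamma_X]=0$ for $X\leq\Ker\varphi$, and
$$\tau_\varphi^2=-\sigma_\varphi\ \hbox{ if }p=3,\qquad\tau_\varphi^2=0=[\tau_\varphi,\sigma_\varphi]\ \hbox{ if }p\geq5.$$
Moreover $P_E(t)=\prod_{i=0}^{m-1}(1-t-(p^i-1)t^2)^{-1}$.
\end{enumerate}
\end{thm}

\section{An equivariant cohomology theory}\label{s3}
For $M$ in $\M(G)$ and a finitely generated permutation module $U$, define $M\otimes U$ by $(M\otimes U)(V)=M(V\otimes U^*)$. This is the Dress construction. It is exact in $M$ and covariant in $U$. There are natural isomorphisms
$$M\otimes\Ind_H^GU\cong\Ind_H^G(\Res_H^GM\otimes U),\quad f^*(M\otimes U)\cong f^*M\otimes f^*U,\quad (S\otimes U)(K)\cong\Tr_\un^KU.$$
For the second one, note that $\Tr_\un^N(V\otimes U^*)=\Tr_\un^N(V)\otimes U^*$ if $N$ acts trivially on $U$.

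\begin{defn}
Let $C$ be a chain complex of finitely generated permutation $kG$-modules, with $C_i=0$ for $i\ll0$. Set
$$\E_G^n(C)=\Hom_{D(\M(G))}(S\otimes C,S[n]).$$
A {\em $G$-space} will mean a $G$-CW complex $\Delta$ with finitely many cells in each dimension. Set $\E_G(\Delta)=\E_G(C_*(\Delta))$, where $C_*(\Delta)$ is the cellular chain complex, and similarly for pairs.
\end{defn}

\npar{Formal properties.}\label{formal}
\begin{enumerate}
\item[(a)] The functor $\E_G$ is cohomological on the homotopy category of such complexes, so it gives a $G$-cohomology theory on $G$-spaces. As negative extension groups vanish, $\E^n_G(\Delta)$ depends only on the $(n+1)$-skeleton of $\Delta$.
\item[(b)] By adjunction $\E_G(\Ind_H^GC)\cong\E_H(C)$, and in particular $\E_G(G/H)\cong\E(H)$. The maps $k[G/H]\to k$ and $k\to k[G/H]$ induce restrictions and transfers, which satisfy the Mackey formula. Any homomorphism $f:G\to H$ induces $f^*:\E_H(C)\to\E_G(f^*C)$.
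\item[(c)] For $a\in\E_G(C)$ and $b\in\E_G(C')$, set $ab=a\circ(b\otimes C)\in\E_G(C\otimes C')$, with the usual sign rule. This product is associative, natural, compatible with pull-backs, and satisfies the Frobenius identities for transfers. The diagonal of $\Delta$ makes $\E_G(\Delta)$ an algebra. Tensoring chain maps $C_*(\Delta)\to k[n]$ with $S$ gives a homomorphism from $H^*(\Delta/G)$ to the graded centre of $\E_G(\Delta)$.
\item[(d)] Let $X$ be central of order $p$. Then $S_X\otimes k[G/H]=0$ unless $X\leq H$, so $S_X\otimes C_*(\Delta)=S_X\otimes C_*(\Delta^X)$. The classes $D_X^*$ and $D_X$ give morphisms
$$S\otimes C_*(\Delta)\to S_X\otimes C_*(\Delta)[1]=S_X\otimes C_*(\Delta^X)[1]\to S\otimes C_*(\Delta^X)[2].$$
The same holds for pairs, compatibly with the short exact sequences of chain complexes. So composition defines a natural transformation of cohomology theories $\E_G^n(\Delta^X)\to\E_G^{n+2}(\Delta)$, called the {\em Gysin map}. It sends the restriction of $a\in\E_G(\Delta)$ to $a\gamma_X$. In particular $\gamma_X$ maps to zero in $\E_G(\Delta)$ if $\Delta^X=\emptyset$.
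\end{enumerate}

The next theorem is the basis of all that follows. The treatment of the singular set in its proof goes back to Brown (\cite{brown}) and Quillen (\cite{quillen}).

\begin{thm}\label{descent}
Let $u:\Delta\to\Delta'$ be a map of $G$-spaces such that $\Delta^E\to\Delta'^E$ is an isomorphism in $k$-homology, for every elementary abelian subgroup $E$ of $G$, including $E=\un$. Then $u^*:\E_G(\Delta')\to\E_G(\Delta)$ is an isomorphism.
\end{thm}
\pf One can assume that $u$ is cellular. It suffices to show that $S\otimes C_*(u)$ is a quasi-isomorphism, i.e. that $\Tr_\un^KC_*(\Delta)\to\Tr_\un^KC_*(\Delta')$ is one for each $K\leq G$.

Let $\Delta_s$ be the union of the cells with non-trivial stabilizer in $K$. Consider the double complex with terms $\bigoplus_{E_0<\dots<E_i}C_j(\Delta^{E_i})$, indexed by the chains of non-trivial elementary abelian subgroups of $K$. It has an augmentation to $C_*(\Delta_s)$. For fixed $j$, a cell with stabilizer $L\neq\un$ in $K$ contributes the chain complex of the poset of non-trivial elementary abelian subgroups of $L$. This poset is contractible, via $E\leq EX\geq X$, where $X$ is central of order $p$ in $L$. So the augmentation is a quasi-isomorphism. By hypothesis $u$ is a quasi-isomorphism on the double complexes for each fixed $i$, hence $\Delta_s\to\Delta'_s$ is a homology isomorphism.

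It follows that $C_*(\Delta,\Delta_s)\to C_*(\Delta',\Delta'_s)$ is a quasi-isomorphism. These are non-negative complexes of free $kK$-modules, so it is a homotopy equivalence, and it remains one after applying $\Tr_\un^K$. Finally $\Tr_\un^KC_*(\Delta)\cong\Tr_\un^KC_*(\Delta,\Delta_s)$, because $\Tr_\un^Kk[K/L]=0$ for $L\neq\un$.\epf

\begin{nota}
Let $\Lambda$ be the disjoint union of the sets $G/E$, for $E$ elementary abelian, and let $\Delta_G$ be the realization of the simplicial set $n\mapsto\Lambda^{n+1}$. Then $\Delta_G^H$ is contractible if $H$ is elementary abelian, and empty otherwise.

Denote by $\EE W$ a contractible free $W$-space. For $N\trianglelefteq G$, set $h_G(N)=\E_G(\EE(G/N))$. This is an algebra over $H^*(G/N)$.
\end{nota}

\begin{cor}\label{cordesc}
\begin{enumerate}
\item The map $\E(G)\to\E_G(\Delta_G)$ is an isomorphism.
\item Let $N\leq N'$ be normal subgroups of $G$ with the same elements of order $p$. Then $h_G(N')\cong h_G(N)$. In particular $\E(G)\cong h_G(N)$ if $N$ contains all the elements of order $p$ of $G$.
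\end{enumerate}
\end{cor}
\pf Apply Theorem~\ref{descent} to the map from $\Delta_G$ to a point, and to $\EE(G/N)\to\EE(G/N')$.\epf

\npar{The complex $R_N$.}\label{RN} Let $N\trianglelefteq G$ and $W=G/N$. Choose an injective resolution $I$ of $S$, and set $R_N=\Hom(S\otimes kW,I)$. This is a non-negative cochain complex of $kW$-modules, and $H^*(R_N)=\E(N)$ with the conjugation action. Let $M$ be a bounded complex of finitely generated $kW$-modules, with a free resolution $C$ of finite type. Then $\Hom(S\otimes C,I)=\Hom_{kW}(C,R_N)$, so
$$\Hom_{D(kW)}(M,R_N[n])=\E_G^n(C).\qquad\hbox{In particular}\quad h_G(N)=H^*(W,R_N).$$
The effect of a morphism $M\to R_N$ on cohomology is the restriction of its class to $\E^0_N(C)=\Hom^0_k(H^*(M),\E(N))$. Hence \ref{formal} provides three operations on such morphisms~:
\begin{itemize}
\item Morphisms $M\to R_N$ and $M'\to R_N$ have a product $M\otimes M'\to R_N$. On cohomology it is given by the product of $\E(N)$.
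\item If $f:G\to G'$ maps $N$ into $N'\trianglelefteq G'$, a morphism $M\to R_{N'}$ has a pull-back $f^*M\to R_N$. On cohomology it is given by $f^*:\E(N')\to\E(N)$.
\item Let $G'\leq G$, $N'=N\cap G'$ and $W'=G'/N'$. A morphism $M\to R_{N'}$ in $D(kW')$ has a transfer $\Ind_{W'}^WM\to R_N$, obtained by applying $\Tr_{G'}^{G'N}$ and then the induction isomorphism. By the Mackey formula, it is given on the summand $H^*(M)$ by $\Tr_{N'}^N$.
\end{itemize}
A family of morphisms $M_\alpha\to R_N$ whose sum is bijective on cohomology will be called a {\em decomposition} of $R_N$. It yields $h_G(N)\cong\bigoplus_\alpha H^*(W,M_\alpha)$, since only finitely many $M_\alpha$ have cohomology below any given degree. This is the Leray--Hirsch argument.

\section{The case of $p$-central groups}\label{s4}
\begin{prop}\label{central}
Let $Z$ be a central elementary abelian subgroup of rank $m$ of $G$, and $W=G/Z$.
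\begin{enumerate}
\item Let $p=2$, and let $\mathcal U$ be a set of words in $Z$ such that the $\gamma_u$, for $u\in\mathcal U$, form a basis of $\E(Z)$. Then the $\gamma_u$ form a basis of $h_G(Z)$ as an $H^*(W)$-module.
\item Let $p$ be odd. There is a bounded complex $F$ of finitely generated $kW$-modules such that $P(h_G(Z))=P(H^*(W,F))\,P_Z(t)/(1+t)^m$.
\end{enumerate}
In both cases $h_G(Z)$ is a finitely generated algebra with a rational Poincar\'e series.
\end{prop}
\pf The classes $\gamma_X$, for $X\leq Z$, are defined in $\E(G)$, hence in $h_G(Z)$. If $p=2$, the morphisms $\gamma_u:k[-2|u|]\to R_Z$ are therefore a decomposition. This proves Assertion 1, and the last statement for $p=2$ follows from the Evens--Venkov theorem.

Let $p$ be odd, let $\tau_1,\dots,\tau_m$ be a basis of $\E^1(Z)$, and let $U$ be the subalgebra of $\E(Z)$ generated by the $\gamma_X$ and the $[\tau_i,\gamma_X]$. Brackets are graded commutators. For $I\subseteq\{1,\dots,m\}$, let $\tau_I$ be the ordered product of the $\tau_i$, for $i\in I$. The first step is to show that
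$$\E(Z)=\bigoplus_I\tau_IU,\quad\hbox{a free right $U$-module on the $\tau_I$.}$$
By Theorem~\ref{known}, the $\tau_\varphi^2$, hence the $[\tau_\varphi,\tau_\psi]$, lie in $U$. Given $X$, choose $\varphi$ non-zero on $X$. Every $[\tau_i,\gamma_X]$ is a multiple of $[\tau_\varphi,\gamma_X]$, and for $\psi$ vanishing on $X$
$$[\tau_\varphi,[\tau_\varphi,\gamma_X]]=[\tau_\varphi^2,\gamma_X],\qquad[\tau_\psi,[\tau_\varphi,\gamma_X]]=[[\tau_\psi,\tau_\varphi],\gamma_X].$$
So $U$ is stable under the derivations $[\tau_i,-]$. Reordering monomials, by induction on the number of factors $\tau_i$, shows that the $\tau_I$ generate $\E(Z)$ as a right $U$-module. Next, the odd derivation $\partial_i$ with $\partial_i\tau_j=\delta_{ij}$ and $\partial_i\gamma_X=0$ kills the defining relations, so it acts on $\E(Z)$, and it vanishes on $U$. If $\sum\tau_Iu_I=0$, and if $I$ is maximal with $u_I\neq0$, applying $\prod_{i\in I}\partial_i$ gives a contradiction. This completes the first step, and shows that $P(U)=P_Z(t)/(1+t)^m$.

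The truncation of $R_Z$ in degrees $\leq1$ has cohomology $k$ and $\E^1(Z)$, with trivial action of $W$. Pulling it back along $k\tau_i\subseteq\E^1(Z)$ gives a triangle $k\to M_i\to k[-1]\to k[1]$, and a morphism $\mu_i:M_i\to R_Z$ which extends the unit, and maps a generator of $H^1(M_i)$ to $\tau_i$. The morphism $\mu_i\gamma_X-\gamma_X\mu_i:M_i[-2]\to R_Z$ vanishes on $k[-2]$, so it factors through $k[-3]$. Thus $[\tau_i,\gamma_X]$ lifts to $h^3_G(Z)$. These lifts and the $\gamma_X$ generate a subalgebra $\tilde U$ of $h_G(Z)$, which maps onto $U$.

Set $F=M_1\otimes\dots\otimes M_m$ and $\mu=\mu_1\cdots\mu_m$. When $u$ runs through homogeneous elements of $\tilde U$ lifting a basis of $U$, the morphisms $\mu u:F[-\deg u]\to R_Z$ form a decomposition, by the first step. Hence $h_G(Z)=\bigoplus_u\mu(H^*(W,F))\,u$, with summands isomorphic to shifts of $H^*(W,F)$. This gives Assertion 2. The last statement follows, because $H^*(W,F)$ is a finitely generated module over the finitely generated algebra $H^*(W)$.\epf

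\begin{cor}\label{pcentral}
If $G$ is $p$-central, then $\E(G)$ is finitely generated and $P_G(t)$ is rational. If moreover $p=2$, and the involutions of $G$ generate a subgroup $Z$ of rank $m$, then
$$P_G(t)=P(H^*(G/Z))\prod_{i=1}^{m-1}\big(1-(2^i-1)t^2\big)^{-1}.$$
\end{cor}
\pf If $Z$ is generated by the elements of order $p$, then $\E(G)\cong h_G(Z)$ by Corollary~\ref{cordesc}.\epf

\section{Proof of Theorem~\ref{A}}\label{s5}
An elementary abelian group $E$ is a $k$-vector space. Let $\T(E)$ be its tensor algebra.

\begin{lem}\label{tensor}
Let $E$ have rank $m\geq2$, with $m\geq3$ if $p=2$. There is an $\mathrm{SL}(E)$-equivariant algebra homomorphism $\pi:\E(E)\to\T(E)$ such that $\pi(\gamma_x)=x^{p-1}$ for all $x\neq0$.
\end{lem}
\pf The element $x^{p-1}$ only depends on $\gen x$. The sum over $\F_p^r$ of a polynomial function of degree less than $r(p-1)$ is zero. Hence $\sum_{\gen x<Q}x^{p-1}=-\sum_{x\in Q}x^{p-1}=0$ when $|Q|=p^2$, so the relations $(*)$ are respected. If $m\geq3$, the image $-\sum_{x\in E}\varphi(x)^{p-1}x^{p-1}$ of $\sigma_\varphi$ is also zero. This settles the case $p=2$. For $p$ odd, setting $\pi(\tau_\varphi)=0$ respects all the relations, unless $p=3$ and $m=2$.

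In this last case, fix a determinant form on $E$, and set $\pi(\tau_\varphi)=v$ for $\varphi=\det(v,-)$. If $v\neq0$, then $\Ker\varphi=\gen v$, and $\sigma_\varphi$ maps to $-v^2$, as the sum of the $x^2$ over all four lines is zero. Since $v$ commutes with $v^2$, all the relations hold again.\epf

The next lemma is in the spirit of the theorem of Dicks--Formanek (\cite{df}) and Kharchenko (\cite{kh}) on invariants of free algebras. A version for subalgebras containing enough traces is needed here.

\begin{lem}\label{inv}
Let $W$ be a non-trivial $p$-subgroup of $\mathrm{GL}(E)$. Let $B$ be a subalgebra of $\T(E)^W$ containing $\Tr_\un^W(x_1^{p-1}\cdots x_n^{p-1})$ whenever $x_1,\dots,x_n$ are non-zero and span $E$. Then $B$ is not finitely generated.
\end{lem}
\pf Let $I$ be the augmentation ideal of $kW$. The module $IE^*$ is non-zero, so it contains a $W$-fixed element $\eta\neq0$. Then $\eta^{\otimes n}\in I\,(E^*)^{\otimes n}$ for $n\geq1$, so $\eta^{\otimes n}$ vanishes on $(E^{\otimes n})^W$. Thus all the invariants of positive degree lie in the ideal $\mathfrak a$ of $\T(E)$ generated by $\Ker\eta$. If $B$ were finitely generated, its image in $\T(E)/\mathfrak a^N$ would be finite dimensional, for every $N$.

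Let $x_1,\dots,x_m$ be a basis of $E$, and $a=x_1^{p-1}\cdots x_m^{p-1}$. An element of the $p$-group $W$ which stabilizes each $\gen{x_i}$ is trivial, so no two of the tensors $ga$, for $g\in W$, are proportional. Their $|W|$-th tensor powers are then linearly independent~: any one of them is separated from the others by a tensor product of linear forms. So $b=\Tr_\un^W(a^{|W|})$ is non-zero. Let $d$ be its degree, and choose $x\in E$ with $\eta(x)=1$. For each $n$, the element $b_n=\Tr_\un^W(a^{|W|}x^{n(p-1)})$ lies in $B$. The map $\mathrm{Id}^{\otimes d}\otimes\eta^{\otimes n(p-1)}$ sends $b_n$ to $b$, and kills the part of $\mathfrak a^{d+1}$ of that degree. So the $b_n$ have non-zero images, of distinct degrees, in $\T(E)/\mathfrak a^{d+1}$.\epf

\npar{End of the proof.} By Corollary~\ref{pcentral}, it remains to consider a group $G$ which is not $p$-central. Let $E$ be an elementary abelian subgroup of maximal rank $m$. Then $m\geq2$, and by assumption $m\geq3$ if $p=2$. Set $C=C_G(E)$ and $W=N_G(E)/C$.

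All elements of order $p$ of $C$ lie in $E$, so $N_G(C)\leq N_G(E)$. If $W$ were trivial, this would give $N_G(C)=C$, hence $C=G$, and $G$ would be $p$-central. So $W\neq\un$.

Let $w$ be a word generating $E$. In the Mackey formula for $\Res_E^G\Tr_C^G\gamma_w$, the term indexed by $EgC$ vanishes unless all the letters of ${}^gw$ lie in $E$, i.e. unless $g\in N_G(E)$. Hence
$$\Res_E^G\Tr_C^G\gamma_w=\sum_{g\in W}\gamma_{{}^gw}.$$
As $W\leq\mathrm{SL}(E)$, the algebra $B=\pi(\Res_E^G\E(G))$ satisfies the hypotheses of Lemma~\ref{inv}. It is a quotient of $\E(G)$, so $\E(G)$ is not finitely generated.\epf

\vspace{.8cm}
\centerline{\Large\bf II - Poincar\'e series}

\section{A K\"unneth formula}\label{s6}
From now on $p=2$. Let $G=G_1\times\dots\times G_r$, with projections $\pi_j$. In each $G_j$, fix a chain $\un=G_{j,0}<G_{j,1}<\dots<G_j$ of normal subgroups, each of index 2 in the next.

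\begin{defn}
The {\em level} of an involution $x$ of $G$ is the pair $(j,i)$, where $j$ is the largest index with $\pi_j(x)\neq1$, and $i$ is the least index with $\pi_j(x)\in G_{j,i}$. Levels are ordered lexicographically. The involution $x$ is {\em mixed} if at least two of its components are non-trivial.

A word is {\em admissible} if the levels of its letters are non-decreasing and if, for each level which occurs, the first letter of that level is mixed and is not repeated in the word. The set $\W$ of admissible words contains the empty word, and is stable under conjugation.
\end{defn}

\begin{thm}\label{kunneth}
Let $[G\backslash\W]$ be a set of representatives of the conjugacy classes in $\W$. Then the map
$$\kappa:\bigoplus_{w\in[G\backslash\W]}\ \bigotimes_{j=1}^r\E\big(C_{G_j}(w)\big)\to\E(G)$$
sending $a_1\otimes\dots\otimes a_r$, in the summand $w$, to $\Tr_{C_G(w)}^G(\pi_1^*a_1\cdots\pi_r^*a_r\,\gamma_w)$, is bijective.
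\end{thm}
\pf {\em Step 1~: $G$ is elementary abelian.} Use induction on $|G|$. One can assume that $G_r\neq\un$. Let $G_r'$ be the term of index 2 in the chain of $G_r$, and $G'=G_1\times\dots\times G_{r-1}\times G'_r$. The involutions of top level are the elements of $G-G'$. Let $Y$ be the span of their classes $\gamma_x$, and $J$ be the kernel of $\Res_{G'}^G$.

By Assertion 2 of Theorem~\ref{known}, multiplication is an isomorphism $\E(G)\otimes Y^{\otimes n}\to J^n$. For $x\notin G'$ and $1\neq y\in G'$, the relations $(*)$ give $[\gamma_y,\gamma_x]=[\gamma_{xy},\gamma_x]\in J^2$. So the graded algebra associated to the $J$-adic filtration is the tensor product of algebras $\E(G')\otimes\T(Y)$. In the same way $\E(G_r)$ has a filtration with associated graded algebra $\E(G_r')\otimes\T(Y_r)$, and $\pi_r^*$ respects the filtrations.

Filter the source of $\kappa$ by the filtration degree of $a_r$ plus the number of letters of top level in $w$. Then $\kappa$ is a filtered map, and the filtrations are finite in each degree. The associated graded map is the tensor product of the map $\kappa$ for $G'$, which is bijective by induction, with the map
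$$\T(Y_r)\otimes k\W_{\rm top}\to\T(Y),\qquad a\otimes w\mapsto\pi_r^*(a)\gamma_w,$$
where $\W_{\rm top}$ is the set of admissible words with all letters of top level.

By \ref{pull}, for $x\in G_r-G'_r$, the element $\pi_r^*\gamma_x$ is the sum of $\gamma_x$ and of the $\gamma_y$, for the mixed $y$ with $\pi_r(y)=x$. It follows that $\pi_r^*$ embeds $Y_r$ in $Y$, and that the $\gamma_y$, for $y$ mixed of top level, are a basis of a complement. Cutting tensors at the first factor in this complement gives
$$\T(Y)=\T(Y_r)\otimes\Big(k\oplus\bigoplus_{y\ \rm mixed}\gamma_y\T(Y)\Big).$$
For each such $y$, the words in the letters of top level different from $y$ give a basis of $\T(Y)$. So the map above is bijective, which completes Step 1.

{\em Step 2~: the general case.} Let $\Delta_j$ be a $G_j$-space, for $1\leq j\leq r$, and $\Delta=\prod_j\Delta_j$. For $w\in\W$, set $\Delta_j^w=\Delta_j^{\pi_j\gen w}$, so $\Delta^{\gen w}=\prod_j\Delta_j^w$. Compose the product of the pull-backs $\pi_j^*$, the Gysin maps of the successive letters of $w$, and the transfer~:
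$$\bigotimes_j\E_{C_{G_j}(w)}(\Delta_j^w)\to\E_{C_G(w)}(\Delta^{\gen w})\to\E_{C_G(w)}(\Delta)\to\E_G(\Delta).$$
Let $\kappa_\Delta$ be the sum of these maps over $[G\backslash\W]$. It is also defined for pairs, and by \ref{formal} it is a natural transformation of cohomology theories in each variable $\Delta_j$. When all the $\Delta_j$ are points, it is $\kappa$.

Suppose that $\Delta_j=G_j/E_j$, with $E_j$ elementary abelian, and set $E=\prod_jE_j$. A point $gE$ lies in $\Delta^{\gen w}$ if and only if $w^g$ is a word in $E$, and its stabilizer ${}^gE$ is then contained in $C_G(w)$. So the $C_G(w)$-orbits on $\Delta^{\gen w}$ correspond bijectively to the conjugates of $w$ contained in $E$. On the summand given by such an orbit, the Gysin maps are multiplication by $\gamma_w$, and the transfer is the conjugation isomorphism $\E({}^gE)\to\E(E)$. Thus $\kappa_\Delta$ is the map $\kappa$ for the group $E$ and the chains $E_j\cap G_{j,i}$, with repetitions removed. It is bijective by Step 1.

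By induction on cells and the five lemma, one variable at a time, $\kappa_\Delta$ is bijective when the $\Delta_j$ are finite with elementary abelian stabilizers. By \ref{formal}(a), it is also bijective for $\Delta_j=\Delta_{G_j}$. In this case every elementary abelian subgroup of $G$ has a contractible fixed set in $\Delta$. Likewise every elementary abelian subgroup of $C_{G_j}(w)$ has a contractible fixed set in $\Delta_j^w$, since together with $\pi_j\gen w$ it generates an elementary abelian group. By Theorem~\ref{descent}, the maps from the $\Delta_j$ to a point identify $\kappa_\Delta$ with $\kappa$.\epf

\section{Central extensions of elementary abelian 2-groups}\label{s7}
In this section $\Gamma$ is a 2-group with a central elementary abelian subgroup $Z$ such that $V=\Gamma/Z$ is elementary abelian. Set $A=H^*(V)$, the polynomial algebra on $V^*$. Squaring defines a quadratic map $\mathrm{sq}:V\to Z$, whose polar form is the commutator. For $\varphi\in Z^*$, let $q_\varphi\in A^2$ be the quadratic form $\varphi\circ\mathrm{sq}$. By Proposition~\ref{central},
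$$h_\Gamma(Z)=\bigoplus_{u\in\mathcal U}A\gamma_u.$$

\begin{lem}\label{quad}
Each $q_\varphi$ lies in the image of $\E(\Gamma)\to h_\Gamma(Z)$.
\end{lem}
\pf Using pull-back from $\Gamma/\Ker\varphi$, one can assume that $Z=\gen z$ has order 2, and $\varphi\neq0$. Then $h_\Gamma(Z)=A$, and it is enough to show that $\gamma_z$ maps to $q_\varphi$. A quadratic form over $\F_2$ is determined by its values, so one can assume that $|V|=2$.

If $\Gamma$ is a Klein four group and $x\notin Z$, then $\gamma_z=\gamma_x$ by Theorem~\ref{known}. This class vanishes in $h_\Gamma(Z)$ by \ref{formal}(d), and $q_\varphi=0$.

If $\Gamma$ is cyclic, then $h_\Gamma(Z)=\E(\Gamma)$, and the claim is that $D_Z\circ D_Z^*\neq0$. Otherwise $D_Z^*$ lifts to an extension $M$ of $S$ by the middle term of $D_Z$. Then $M(Z)=k$, the space $M(\un)$ has dimension 2, and both $r_\un^Z$ and $t_\un^Z$ are non-zero. So $1+z=r_\un^Zt_\un^Z$ is non-zero on $M(\un)$. But $z$ is a square in $\Gamma$, so it acts trivially on any 2-dimensional module.\epf

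\begin{prop}\label{rees}
Let $v\in V$ be the image of a non-central involution. Let $E$ be the preimage of $\gen v$ in $\Gamma$, and $H=C_\Gamma(E)$. Let $A_v$ be the subalgebra of $A$ generated by the linear forms vanishing at $v$ and by the $q_\varphi$.
\begin{enumerate}
\item The image of $h_\Gamma(E)\to h_\Gamma(Z)$ is $\bigoplus_{u\in\mathcal U}A_v\gamma_u$.
\item Its kernel $T_v$ is contained in $\Tr_H^\Gamma h_H(E)$. As an $H^*(\Gamma/E)$-module, it is a direct sum of shifted copies of $H^*(H/E)$. Its Poincar\'e series is rational, and $T_v=0$ if $|Z|=2$.
\end{enumerate}
\end{prop}
\pf Set $W=\Gamma/E$ and $B=\Gamma/H$. Let $\mathfrak l$ be the ideal of $H^*(W)\subset A$ generated by $H^1(B)$, and choose $\xi\in V^*$ with $\xi(v)=1$. Then $q_\varphi\equiv\xi\cdot\varphi([v,-])$ modulo $H^*(W)$, and the forms $\varphi([v,-])$ span $H^1(B)$. So $A_v$ is the Rees algebra $\bigoplus_{n\geq0}\xi^n\mathfrak l^n$. By Lemma~\ref{quad}, the image of $h_\Gamma(E)$ contains $\bigoplus_uA_v\gamma_u$.

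The group $B$ acts freely by conjugation on the set $\mathcal X=E-Z$. By \ref{formal}(b), the classes $\gamma_x\in\E^2(H)$, for $x\in\mathcal X$, define a morphism $k\mathcal X[-2]\to R_E$, sending $x$ to $\gamma_x$ in cohomology. Its composite with the diagonal $k\to k\mathcal X$ is the class $s=\sum_{x\in[B\backslash\mathcal X]}\Tr_H^\Gamma\gamma_x$ of $h^2_\Gamma(E)$. The restriction of $s$ to $E$ is $\sum_{x\in\mathcal X}\gamma_x=0$, and $\E^1(E)=0$, so $s$ comes from $H^2(W)$. By \ref{formal}(d), each $\gamma_x$ vanishes in $h_H(Z)$, so $s$ vanishes in $h_\Gamma(Z)$. Since $H^2(W)$ embeds in $A$, it follows that $s=0$.

So the morphism factors through some $\eta:Y[-2]\to R_E$, where $Y=k\mathcal X/k$. By Assertion 2 of Theorem~\ref{known}, the products $\gamma_u\eta^n$, for $u\in\mathcal U$ and $n\geq0$, form a decomposition of $R_E$. Hence
$$h_\Gamma(E)\cong\bigoplus_{u,n}H^*(W,Y^{\otimes n})[-2|u|-2n].$$
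As $k\mathcal X$ is a free $kB$-module, $Y^{\otimes n}$ is the direct sum of the cosyzygy $\Omega_B^{-n}k$ and a free $kB$-module, which is zero if $n=0$. Let $T$ be the part of $h_\Gamma(E)$ coming from these free summands. It is a sum of shifted copies of $H^*(W,kB)=H^*(H/E)$. Its Poincar\'e series is rational, since $P_Z(t)$ and the generating functions of $\dim Y^{\otimes n}$ and $\dim\Omega_B^{-n}k$ are. If $|Z|=2$, then $\dim Y=1$ and $T=0$.

Every class in $H^*(W,kB)$ is a transfer from $H/E$. Over $H/E$, the module $k\mathcal X$ is trivial, and $k\mathcal X\to Y$ splits. So $T$ consists of transfers of elements of the ideal of $h_H(E)$ generated by the $\gamma_x$, for $x\in\mathcal X$. These elements vanish in $h_H(Z)$, hence $T\subseteq T_v$.

Finally $H^j(B,\Omega_B^{-n}k)\cong H^{j+n}(B)$ for all $j\geq0$, as one sees on a minimal injective resolution of $k$. Since $W\cong B\times H/E$, the space $H^*(W,\Omega_B^{-n}k)[-2n]$ has the same Poincar\'e series as $\xi^n\mathfrak l^n$. So $h_\Gamma(E)/T$ has the same Poincar\'e series as $\bigoplus_uA_v\gamma_u$, which is contained in its image. This forces $T=T_v$, and gives Assertion 1.\epf

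\section{The central product $C_4\circ D_8$}\label{s8}
\begin{nota}\label{groups}
The group $D$ of Theorem~\ref{C} is generated by involutions $v_1,v_2,v_3,z$, with $z$ central and $[v_i,v_j]=z$ for $i\neq j$. Set $K=D\times\gen{z'}$, where $z'$ has order 2. Let $\theta$ be the automorphism of order 2 of $K$ which sends $v_1$ to $v_1z'$ and fixes $v_2,v_3,z,z'$. Set $\Gamma=K\rtimes\gen\theta$.

Section~\ref{s7} applies to $D$ with $Z=\gen z$, and to $\Gamma$ with $Z=\gen{z,z'}$. Let $x_1,x_2,x_3,y$ be the coordinates dual to $v_1,v_2,v_3,\theta$. Set $A_0=k[x_1,x_2,x_3]$ and $q=x_1x_2+x_1x_3+x_2x_3$. For $D$, the algebra $A$ is $A_0$, and the $q_\varphi$ are spanned by $q$. For $\Gamma$, it is $A_0[y]$, and they are spanned by $q$ and $x_1y$. In both cases set $E_i=\gen{Z,v_i}$, and let $H_i$ be its centralizer.
\end{nota}

\npar{A Mayer--Vietoris sequence.}\label{MV} Let $(G,N)$ be $(D,D)$ or $(\Gamma,K)$. The only non-trivial zeros of $q$ in $\F_2^3$ are the three basis vectors. So an elementary abelian subgroup of $N$ is contained either in $Z$, or in exactly one $E_i$. Let $\Delta$ be the union of the mapping cylinders of the three maps $\EE(G/Z)\to\EE(G/E_i)$, glued along $\EE(G/Z)$. The fixed set in $\Delta$ of an elementary abelian subgroup is contractible if this subgroup lies in $N$, and empty otherwise. Thus $\E_G(\Delta)\cong h_G(N)$, by Theorem~\ref{descent}. After cancelling the diagonal copy of $h_G(Z)$, the Mayer--Vietoris sequence of $\Delta$ becomes an exact sequence of $h_G(N)$-modules
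$$\cdots\to h^n_G(N)\to\bigoplus_{i=1}^3h^n_G(E_i)\stackrel{\alpha}{\to}h^n_G(Z)^3/h^n_G(Z)\to h^{n+1}_G(N)\to\cdots$$

For $\{i,j,l\}=\{1,2,3\}$ with $j<l$, set $b_i=x_j+x_l$. Then $A_0=k[x_i,x_j,b_i]$ and $q=x_ib_i+x_j^2+x_jb_i$. Give the weights $1,0,-1$ to $x_i,x_j,b_i$, and let $\nu_i(f)$ be the largest weight of a monomial of $f$. Then $\nu_i(fg)=\nu_i(f)+\nu_i(g)$ and $\nu_i(q)=0$. Set $F_i^m=\{f\in A_0\mid\nu_i(f)\leq m\}$. With this notation $A_{v_i}=F_i^0$ for the group $D$, whereas for the group $\Gamma$
$$A_{v_1}=\bigoplus_{m\geq0}F_1^my^m,\qquad A_{v_2}=F_2^0[y],\qquad A_{v_3}=F_3^0[y].$$

\begin{lem}\label{conic}
For $m\geq0$, the diagonal map $A_0\to A_0/F_1^m\oplus A_0/F_2^0\oplus A_0/F_3^0$ has kernel $\bigoplus_{e=0}^mk[q]x_1^e$. Its cokernel $\Q_m$ has Poincar\'e series $t^{m+2}/\big((1-t)^2(1-t^2)\big)$.
\end{lem}
\pf The substitution $(x_1,x_2,x_3)=(su,\,s(s+u),\,u(s+u))$ parametrizes the irreducible conic $q=0$, so it defines a map $A_0\to k[s,u]$ with kernel $(q)$. It sends $x_2,x_1,b_2$ to multiples of $1,u,u^2$ respectively. So an element of degree $d$ of $F_2^0$ maps to a multiple of $u^d$. Similarly an element of degree $d$ of $F_3^0$ maps to a multiple of $s^d$. If $f\in F_2^0\cap F_3^0$ has degree $d$, it follows that $f=cx_1^d+qf'$, with $c\in k$. Since $x_1\in F_2^0\cap F_3^0$ and $\nu_i(q)=0$, the element $f'$ is again in $F_2^0\cap F_3^0$. By induction $F_2^0\cap F_3^0=k[x_1,q]$. A non-zero element of $k[q]x_1^e$ has $\nu_1=e$, and this gives the kernel.

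Set $\delta=(1-t)^2(1-t^2)$. Counting monomials shows that $P(A_0/F_i^m)=t^{m+1}/\delta$. Hence
$$\delta\,P(\Q_m)=(1-t)(1-t^{m+1})-(1+t)+(t^{m+1}+2t)=t^{m+2},$$
the three terms coming from the kernel, the source and the target.\epf

\npar{Proof of Theorem~\ref{C}.} For the group $D$, Proposition~\ref{rees} gives $h_D(E_i)=F_i^0$. By \ref{MV} and Lemma~\ref{conic}, there is an exact sequence
$$0\to\Q_0[-1]\to\E(D)\to k[q]\to0,$$
which yields $P_D(t)$. In particular $\dim\E^n(D)$ grows quadratically. The ideal $\mathcal N=\Q_0[-1]$ is a quotient of the $\E(D)$-module $h_D(Z)^3$, and it maps to zero in $h_D(Z)$, so $\mathcal N^2=0$. Let $\gamma\in\E^2(D)$ lift $q$. Any finitely generated subalgebra of $\E(D)$ lies in a space $k[\gamma]+\sum_jk[\gamma]n_jk[\gamma]$, with finitely many homogeneous $n_j\in\mathcal N$. Such a space has dimension $O(n)$ in degree $n$.

For a functor $M$, set $\mathcal T(M)=\sum_i\Tr_{H_i}^D\Ext^*_{\M(H_i)}(\Res^D_{H_i}M,S)$. By the Frobenius identities, these subspaces of the $\Ext^*(M,S)$ are stable under Yoneda composition on both sides. Since $H_i\cong C_4\times C_2$, Corollary~\ref{pcentral} shows that the ideal $\mathcal T(S)$ has dimension $O(n)$ in degree $n$. It follows that the algebra $\bar\E=\E(D)/\mathcal T(S)$ is not finitely generated.

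Let $\mathcal Y$ be the Yoneda algebra, and consider the $(\bar\E,\mathcal Y)$-bimodule
$$\mathcal M=\bigoplus_Q\Ext^*(S_Q,S)/\mathcal T(S_Q),$$
where $Q$ runs through the subgroups of $D$ up to conjugation. Its summands are as follows.
\begin{itemize}
\item If $Q$ is not elementary abelian, then $\Ext^*(S_Q,S)=0$ (\cite{bouc}, Theorem 15.3).
\item If $Q=\gen{v_i}$, then $S_Q$ is induced from $N_D(Q)=H_i$. So its identity map is a transfer from $H_i$, and the summand is zero.
\item If $Q=E_i$, there is an exact sequence $0\to S_{\gen{v_i}}\to M\to S_Q\to0$ with $\Ext^*(M,S)=0$ (\cite{bouc}, Propositions 8.5 and 3.16, and Lemma 6.7). So every class factors through $S_{\gen{v_i}}[1]$, and the summand is zero again.
\item If $Q=Z$, composition with $D_Z$ is an isomorphism $\Ext^{n-1}(S,S)\to\Ext^n(S_Z,S)$, for $D$ and for each $H_i$ (\cite{bouc}, Corollary 8.2). So the summand is free over $\bar\E$, with basis $D_Z$.
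\end{itemize}
Thus $\mathcal M$ is a free left $\bar\E$-module with basis $(\mathrm{Id}_S,D_Z)$, and the action of $\mathcal Y$ gives an algebra homomorphism from $\mathcal Y$ to the $2\times2$ matrices over $\bar\E$. Every element of $\bar\E$ occurs as an upper left entry, since $\E(D)\subseteq\mathcal Y$. If $\mathcal Y$ had a finite set of generators, the entries of their matrices would generate $\bar\E$. This is a contradiction.\epf

\begin{rem}\label{D8}
The group $D$ has rank 2, and $\E(D)$ is not finitely generated. The dihedral group $D_8$ also has rank 2, and is not 2-central. The argument of \ref{MV} applies to it, with two cylinders. The algebras $A_v$ are $k[x_2,x_1x_2]$ and $k[x_1,x_1x_2]$. Their sum is $k[x_1,x_2]$, so $\E(D_8)$ is their intersection $k[x_1x_2]$, which is finitely generated.
\end{rem}

\begin{nota}
Identify $H^*(\gen\theta)$ with $k[y]$. For $a\geq1$, let $L_a$ be the cone of $y^a:k[-a]\to k$ in $D(k\gen\theta)$. Thus $H^*(\gen\theta,L_a)=k[y]/(y^a)$ and $L_1\cong k\gen\theta$. For $r=\sum r_nt^n\in\mathbb N[[t]]$, write $r\cdot M$ for $\bigoplus_nM[-n]^{r_n}$. Set $f=t^2/\big((1-t)(1-t^2)^2\big)$.
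\end{nota}

\begin{prop}\label{RK}
\begin{enumerate}
\item For the normal subgroup $K$ of $\Gamma$, there are rational series $r_0$ and $r_1$, and a decomposition
$$R_K\cong r_0\cdot k\ \oplus\ r_1\cdot k\gen\theta\ \oplus\ L,\qquad\hbox{where}\quad L=\bigoplus_{a\geq1}(ft^a)\cdot L_a.$$
\item For the normal subgroup $K\cap H_i$ of $H_i=C_\Gamma(E_i)$, there is a rational series $r$ and a decomposition $R_{K\cap H_i}\cong r\cdot k$.
\end{enumerate}
\end{prop}
\pf Let $R$ be a complex of the form $R_N$, where the quotient by $N$ is $\gen\theta$. Any decomposition of $H^*(\gen\theta,R)$ into cyclic graded $k[y]$-modules lifts to a decomposition of $R$. Indeed, a generator of degree $n$ is a morphism $k[-n]\to R$, which extends to $L_a[-n]$ if it is killed by $y^a$. The sum of the resulting morphisms is an isomorphism on $H^*(\gen\theta,-)$. Its cone is bounded below, and the lowest non-zero cohomology module of this cone would have a non-zero fixed point. So the cone is zero. It therefore suffices to find the $k[y]$-module structures.

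For Assertion 1, use \ref{MV} and Proposition~\ref{rees}. Here $P_Z(t)=1/(1-t^2)$. The cokernel of $\alpha$ is $P_Z(t)\cdot\bigoplus_m\Q_my^m$, and $y$ acts by the natural surjections $\Q_m\to\Q_{m+1}$. In each degree $\Q_m$ vanishes for large $m$. So $\bigoplus_m\Q_my^m$ is a direct sum of modules $k[y]/(y^a)$ generated by elements of $\Q_0$, with multiplicity series
$$P(\Q_{a-1})-P(\Q_a)=\frac{t^{a+1}}{(1-t)(1-t^2)}.$$
After the shift by one degree, this gives an exact sequence of $k[y]$-modules
$$0\to\bigoplus_{a\geq1}(ft^a)\cdot k[y]/(y^a)\to h_\Gamma(K)\to\Ker\alpha\to0.$$
The module $\Ker\alpha$ contains $\bigoplus_iT_{v_i}$, and by Lemma~\ref{conic} the quotient is $P_Z(t)\cdot k[q,x_1y,y]$, which is free over $k[y]$. For $i=2,3$, the group $H_i$ contains $\theta$, so $T_{v_i}$ is free over $k[y]$, and $h_\Gamma(E_i)$ is torsion free. On the other hand $H_1\leq K$, so $yT_{v_1}=0$. Thus $\Ker\alpha$ is the direct sum of $T_{v_1}$ and a free module, both with rational Poincar\'e series.

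It remains to split the sequence over $T_{v_1}$, i.e. to lift each $c\in T_{v_1}$ to an element killed by $y$. All the involutions of $H_1$ lie in $E_1$, so $h_{H_1}(E_1)=\E(H_1)$. By Proposition~\ref{rees}, there is some $c'\in\E(H_1)$ such that $\tilde c=\Tr_{H_1}^\Gamma c'\in h_\Gamma(K)$ maps to $c$ in $h_\Gamma(E_1)$. Now $y\tilde c=0$, since $y$ restricts to zero on $H_1$. So $\tilde c$ maps to zero in the torsion free modules $h_\Gamma(E_2)$ and $h_\Gamma(E_3)$, and it is the required lift.

For Assertion 2, the group $E_i$ is central in $H_i$, and contains the involutions of $K\cap H_i$. By Corollary~\ref{cordesc} and Proposition~\ref{central}, the module $h_{H_i}(K\cap H_i)$ is free over the polynomial algebra $H^*(H_i/E_i)$, and has a rational Poincar\'e series. For $i=2,3$, it is therefore free over $k[y]$. For $i=1$, the quotient $H_1/(K\cap H_1)$ is trivial, and the assertion is clear.\epf

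\section{An irrational series}\label{s9}
For $a,b,c\geq1$, let $\chi_{a,b,c}(t)$ be the Poincar\'e series of $\F_2[x,y]/(x^a,y^b,(x+y)^c)$, where $x$ and $y$ have degree 1. The self-similar behaviour of these rings was discovered by Han (\cite{han}; see also Teixeira \cite{teixeira}). Only the case $a=b=c$ of her computation is needed, and it is reproved below.

\begin{prop}\label{theta}
The series $\Theta(t)=\sum_{a,b,c\geq1}t^{a+b+c}\chi_{a,b,c}(t)$ has radius of convergence 1, and the unit circle is its natural boundary.
\end{prop}
\pf The coefficients of $\Theta$ are non-negative integers of polynomial growth, and infinitely many are non-zero, so the radius is 1. By the P\'olya--Carlson theorem (\cite{carlson}), an integral power series of radius 1 either is rational or has the unit circle as a natural boundary. Suppose that $\Theta$ is rational. By Fatou's lemma it is a quotient of integral polynomials, with a denominator of constant term 1, so its reduction modulo 3 is rational.

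The group $\mathrm{GL}_2(\F_2)$ permutes $x$, $y$ and $z=x+y$ in all possible ways, so $\chi_{a,b,c}$ is symmetric in $a,b,c$. Grouping the triples into orbits under cyclic permutation gives
$$\Theta\equiv\sum_{a\geq1}t^{3a}\chi_{a,a,a}\pmod3.$$
Let $a\geq2$, and let $r$ be the power of 2 such that $r<a\leq2r$. Since $x^r+y^r+z^r=0=x^{2r}+y^{2r}+z^{2r}$, the vectors
$$(x^{2r-a},y^{2r-a},z^{2r-a})\quad\hbox{and}\quad\big((yz)^{a-r},(xz)^{a-r},(xy)^{a-r}\big)$$
are syzygies of $(x^a,y^a,z^a)$, of total degrees $2r$ and $3a-2r$. They are linearly independent, as their first $2\times2$ minor is $z^{a-r}(x^r+y^r)=z^a$. The module of syzygies is free of rank 2, and the degrees of its generators add up to $3a$, because the quotient ring is finite dimensional. So these two syzygies form a basis, and
$$(1-t)^2\chi_{a,a,a}=1-3t^a+t^{2r}+t^{3a-2r}.$$
It follows that the series $\Xi=\sum_r\sum_{r<a\leq2r}(t^{3a+2r}+t^{6a-2r})$, where $r=1,2,4,\dots$, is rational modulo 3. But
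\begin{align*}
(1-t^6)\,\Xi&=\sum_r\Big((1+t^3)(t^{5r+3}-t^{8r+3})+t^{4r+6}-t^{10r+6}\Big)\\
&=t^{10}+t^{11}+t^3\sum_r(t^{5r}-t^{8r}).
\end{align*}
Modulo 3, this series has infinitely many non-zero coefficients, and arbitrarily long runs of zero coefficients. So it satisfies no linear recurrence, a contradiction.\epf

\section{Proof of Theorem~\ref{B}}\label{s10}
\npar{The group.} Keep Notation~\ref{groups}, with $Z=\gen{z,z'}$. Let $Q_8$ be the quaternion group, and $W=Q_8/Z(Q_8)$. Let $\ell_1$, $\ell_2$ and $\ell_3=\ell_1+\ell_2$ be the non-zero elements of $H^1(W)=\Hom(Q_8,\F_2)$. Set
$$G=(K\times K\times K)\rtimes Q_8,$$
where $g\in Q_8$ acts on the $j$-th factor by $\theta^{\ell_j(g)}$. This group has order $32^3\cdot8=2^{18}$. There are homomorphisms $\pi_j:G\to\Gamma$, sending $(k_1,k_2,k_3)g$ to $k_j\theta^{\ell_j(g)}$.

The normal subgroup $N=K\times K\times K\times Z(Q_8)$ has quotient $W$, and it contains all the involutions of $G$. So $\E(G)\cong H^*(W,R_N)$, by Corollary~\ref{cordesc}.

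\npar{A decomposition of $R_N$.} Apply Section~\ref{s6} to the four factors of $N$, using in $K$ a chain of subgroups which are normal in $\Gamma$. Then the set $\W$ is stable under $G$. For $w\in\W$, set $W_w=C_G(w)/C_N(w)$. This subgroup of $W$ is the stabilizer of the $N$-class of $w$. For $1\leq j\leq3$, the map $\pi_j$ sends $C_G(w)$ into $C_\Gamma(\pi_j\gen w)$. Let $R_{w,j}$ be the complex attached by \ref{RN} to the normal subgroup $C_K(\pi_j\gen w)$ of the latter group, viewed as a complex of $kW_w$-modules.

If $\pi_j\gen w\leq Z$, then $R_{w,j}=\ell_j^*R_K$. Otherwise $C_\Gamma(\pi_j\gen w)$ is one of the groups $H_i$. In both cases Proposition~\ref{RK} provides a decomposition. Pull back the morphisms of these decompositions along the $\pi_j$, multiply them together and by $\gamma_w\in\E(C_G(w))$, and take transfers, as in \ref{RN}. This gives a morphism
$$\bigoplus_{w\in[G\backslash\W]}\Ind_{W_w}^W\big(R_{w,1}\otimes R_{w,2}\otimes R_{w,3}\big)[-2|w|]\longrightarrow R_N.$$
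The cosets of $W_w$ index the $N$-classes in the $G$-class of $w$, conjugation by $G$ preserves the four factors of $N$, and $\E(Z(Q_8))=k$. So on cohomology this morphism is the map $\kappa$ of Theorem~\ref{kunneth} for $N$. It is therefore an isomorphism.

The Poincar\'e series $\Pi_F$ of $H^*(W_w,R_{w,1}\otimes R_{w,2}\otimes R_{w,3})$ only depends on the conjugacy class of the subgroup $F=\gen w$. By Shapiro's lemma,
$$P_G(t)=\sum_F\frac{g_F\,\Pi_F}{|G:C_G(F)|},\qquad\hbox{where}\quad g_F=\sum_{w\in\W,\ \gen w=F}t^{2|w|},$$
and where $F$ runs through the elementary abelian subgroups of $N$. If $F$ contains $n_\lambda$ involutions of level $\lambda$, of which $m_\lambda$ are mixed, then
$$\sum_{F'\leq F}g_{F'}=\prod_\lambda\Big(1+\frac{m_\lambda t^2}{1-(n_\lambda-1)t^2}\Big).$$
By induction on $|F|$, each $g_F$ is rational.

\npar{The rational terms.} By Proposition~\ref{RK}, each $R_{w,j}$ is a sum of permutation modules with rational multiplicity series, together with $\ell_j^*L$ in the case $\pi_j(F)\leq Z$. Expand the tensor product accordingly. The terms with at most two factors $\ell_j^*L$ contribute a rational series to $\Pi_F$. To see this, it suffices, by Shapiro's lemma, to show that for $W'\leq W$ and $i\neq j$ the series
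$$\sum_at^aP\big(H^*(W',\ell_i^*L_a)\big)\quad\hbox{and}\quad\sum_{a,b}t^{a+b}P\big(H^*(W',\ell_i^*L_a\otimes\ell_j^*L_b)\big)$$
are rational.

Tensoring a complex with $\ell^*L_a$ amounts to taking the cone of $\ell^a$. This multiplies the Poincar\'e series of $H^*(W',-)$ by $1-t^a$ if $\ell^a$ acts injectively, and by $1+t^{a-1}$ if it acts as zero. If $\ell$ vanishes on $W'$, the complex $\ell^*L_a$ is $k\oplus k[1-a]$. So the only case needing comment is the one where $\ell_i$ and $\ell_j$ are both non-zero on $W'$. If they are distinct on $W'$, they form a regular sequence in $H^*(W')$, and the total factor is $(1-t^a)(1-t^b)$. If they are equal, it is $(1-t^{\min(a,b)})(1+t^{\max(a,b)-1})$. In all cases the sums are rational.

\npar{The remaining term.} The term $\ell_1^*L\otimes\ell_2^*L\otimes\ell_3^*L$ occurs exactly when $F\leq Z\times Z\times Z\times Z(Q_8)$. Then $F$ is central in $G$, and $W_w=W$. Now
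$$H^*(W,\ell_1^*L_a\otimes\ell_2^*L_b)=k[\ell_1,\ell_2]/(\ell_1^a,\ell_2^b)=:M.$$
The map $\ell_3^c:M[-c]\to M$ has a cokernel with series $\chi_{a,b,c}$, hence a kernel with series $\chi_{a,b,c}-(1-t^c)P(M)$. The long exact sequence of the cone shows that the Poincar\'e series of $H^*(W,\ell_1^*L_a\otimes\ell_2^*L_b\otimes\ell_3^*L_c)$ is
$$(1+t^{-1})\chi_{a,b,c}-\frac{(1-t^a)(1-t^b)(1-t^c)}{t(1-t)^2}.$$
Multiply by $f^3t^{a+b+c}$, and sum over $a,b,c\geq1$. The second term gives a rational function. Altogether
$$P_G(t)=\rho_0+\rho_1\Theta(t),\qquad\rho_1=(1+t^{-1})\,f^3\sum_{F\leq Z\times Z\times Z\times Z(Q_8)}g_F,$$
with $\rho_0,\rho_1\in\mathbb Q(t)$. The last sum has constant term 1, coming from the empty word, so $\rho_1\neq0$. By Proposition~\ref{theta}, the series $P_G(t)$ extends to a meromorphic function on the open unit disc, and the unit circle is its natural boundary. An algebraic function has only finitely many singularities, so $P_G(t)$ is transcendental.\epf

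\end{document}
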